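# Exact Reconstruction of Scalar-Tensor Theories of Gravity and Their Conformal Frames from Cosmological Observations

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dark energy equation of state $\omega$ and the growth index $\gamma$ are used to reconstruct scalar-tensor gravity and to compare its Jordan and Einstein frames. The usual reconstruction neglects the scalar force in the effective gravitational constant. We solve the problem with this force included. For all regular expansion and growth histories, the exact reconstruction equation has one and only one ghost-free solution with bounded coupling for each present coupling $\alpha_0^2>0$. This solution is stable under errors in the data. Two theories with the same expansion and growth that both satisfy the Cassini bound have the same conformal factor to $1.25\times10^{-5}$ at every redshift, even if their coupling was strong in the past. Lensing is therefore fixed by expansion and growth. We also find all theories that reproduce $\Lambda$CDM in both respects. For those allowed by Cassini, the equations of state of the two frames differ by less than $6\times10^{-4}$ at $z\le2$.

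## 1 Introduction

Cosmic acceleration may be due to a new energy component or to a change in the law of gravity. Distance measurements cannot decide between the two, since either can be summarized by an effective equation of state (EOS), for example $\omega=\omega_0+\omega_a(1-a)$ [1]. The growth rate of structure, $f=\Omega_{\rm m}^{\gamma}$, supplies a second function, the growth index parameter (GIP) $\gamma$.

Scalar-tensor gravity (STG) has two free functions, $F(\phi)$ and $U(\phi)$, so one may hope to recover it from these data. This program is due to Boisseau, Esposito-Farèse, Polarski and Starobinsky [2, 3]. They observed that $F(z)$ obeys a nonlinear second-order equation, to be integrated from given $F_0$ and $F_0'$. That equation is singular where the scalar coupling $\alpha$ vanishes, and $\alpha$ is very small today. They replaced it by the weak-coupling formula $G_{\rm eff}\propto1/F$, whose error they estimated at up to about 10% for $z\lesssim1$. Lee expressed this formula through $\omega$ and $\gamma$ [4].

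Later work has mostly kept this approximation or expanded about $z=0$. Within the approximation, Nesseris, Pantazis and Perivolaropoulos applied Chaplygin's comparison theorem to the positivity of the kinetic term [5]. Gannouji et al. kept the full $G_{\rm eff}$ to order $z^2$ [6]. Reconstructions from DESI data are given in [7, 8]. In tests of gravity, the growth function $\mu$ and the lensing function $\Sigma$ are fitted separately and then compared with inequalities between them [9, 10]. For the wider Horndeski class, see [11]. We know of no global existence, uniqueness or stability theorem for the exact equation of [2].

The same function $F$ relates the Jordan frame (JF) to the Einstein frame (EF). The two frames give the same predictions when units are transformed consistently [12, 13], but they assign different values to quantities such as the Hubble parameter. Hyun, Kim and Lee [14] computed these differences from $(\omega,\gamma)$ with the weak-coupling formula. For $\omega=-1$ and $\gamma=0.56$, chosen to represent $\Lambda$CDM, they found EOSs that differ by more than 7%. They also concluded that the integrated Sachs-Wolfe (ISW) effect can separate STG from $\Lambda$CDM when expansion and growth cannot.

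We remove the approximation by treating the reconstruction as a boundary value problem. The main tool is a linear differential inequality for the $3/2$ power of the difference of two solutions. In Sec. 2 we use it to prove uniqueness and stability, which shows that $F_0'$ is not a free parameter. In Sec. 3 we obtain the EF quantities, solve the $\Lambda$CDM case, and re-examine the models of [14]. Existence is proved in the Appendix.

## 2 Exact reconstructions of $F(\phi)$ and $U(\phi)$

Bars mark JF quantities. The action is

$$
S_{\rm J}=\frac1{16\pi G_*}\int d^4x\sqrt{-\bar g}\,\Big[F(\phi)\bar R-Z(\phi)\,\bar g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-2U(\phi)\Big]+S_{\rm m}(\bar g_{\mu\nu},\psi_{\rm m}). \tag{2.1}
$$

It is ghost-free if $F>0$ and $2ZF+3F_{,\phi}^2>0$. The strength of the scalar force is

$$
\alpha^2=\frac{F_{,\phi}^2}{2ZF+3F_{,\phi}^2}=\frac1{2\omega_{\rm BD}+3}.
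$$

Refs. [2, 4, 14] take $Z=1$, which implies $\alpha^2<1/3$. As in those papers, the scalar is light and unscreened, space is flat, and matter is dust. The Cassini limit $\omega_{\rm BD,0}>4\times10^4$ [15] then gives $\alpha_0^2<1.25\times10^{-5}$.

Primes denote derivatives with respect to $n=\ln\bar a=-\ln(1+z)$, and $h=\bar H'/\bar H$. The background equations and the sub-Hubble growth equation are [2, 3]

$$
3F\bar H^2=8\pi G_*\bar\rho_{\rm m}+\tfrac12Z\bar H^2\phi'^2-3\bar H^2F'+U, \tag{2.2}
$$

$$
-2hF=8\pi G_*\bar\rho_{\rm m}/\bar H^2+Z\phi'^2+F''-(1-h)F', \tag{2.3}
$$

$$
P\equiv f'+f^2+(2+h)f=\frac{4\pi G_{\rm eff}\bar\rho_{\rm m}}{\bar H^2},\qquad G_{\rm eff}=\frac{G_*}{F}(1+\alpha^2). \tag{2.4}
$$

By "exact" we mean that no further approximation is made in these equations.

Let $\Omega=\Omega_{\rm m0}\bar H_0^2\bar a^{-3}/\bar H^2$, where $\Omega_{\rm m0}$ is the constant used to define $\bar\omega$ and $\gamma$. We introduce

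$$
\mu=e^{2b}=\frac{2P}{3\Omega},\qquad x=\frac{8\pi G_*\bar\rho_{\rm m}}{3F\bar H^2},\qquad \Sigma=e^{2u}=\frac x\Omega . \tag{2.5}
$$

The functions $h,\Omega,b$ are the *data*, and they are known once $\bar\omega$ and $\gamma$ are. The unknown is $u$. It gives

$$
F/F_0=e^{-2(u-u_0)},\qquad 1+\alpha^2=e^{2(b-u)} . \tag{2.6}
$$

The weak-coupling formula is $u=b$.

Define $K=(2ZF+3F_{,\phi}^2)\phi'^2/4F^2$. Then $K\ge0$ and $\alpha^2K=u'^2$. Substituting $F'/F=-2u'$ in (2.3) gives

$$
K=K[u]\equiv u''+u'^2-(1-h)u'-h-\tfrac32\Omega e^{2u}. \tag{2.7}
$$

The exact reconstruction problem is therefore

$$
\big(e^{2(b-u)}-1\big)K[u]=u'^2,\qquad u\le b,\qquad K[u]\ge0 . \tag{2.8}
$$

We call $u$ a *history* if $u'$ is locally Lipschitz and (2.8) holds almost everywhere. Every ghost-free theory that fits the data gives a history, even if its field turns around or its coupling passes through zero. A history on $(-\infty,0]$ is *bounded* if $\sup\alpha^2<\infty$. This is automatic for $Z=1$.

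A history determines the remaining model functions through (2.2) and the definition of $K$:

$$
Z\phi'^2=2F\,(K-3u'^2),\qquad U=F\bar H^2\big[3(1-u')^2-3x-K\big]. \tag{2.9}
$$

Since $K$ is locally bounded, $\alpha=0$ implies $u'=0$. So on any interval where $u'\ne0$, (2.8) is a regular equation, and $u$ is smooth for smooth data. There we may take $F$ itself as the field, and (2.9) defines a smooth ghost-free Lagrangian. Its scalar equation follows from (2.2) and (2.3) by the Bianchi identity. Across zeros of $u'$, the pieces need not join into single-valued smooth functions of $\phi$.

We call smooth data on $(-\infty,0]$ *regular* if $h,\Omega,1/\Omega,b,b',b'',b'''$ are bounded and $\sup h<0$. For example, take $\bar\omega=\omega_0+\omega_a(1-\bar a)$ with $\omega_0+\omega_a<0$, and $\gamma=\gamma_0+\gamma_a(1-\bar a)$. These data are regular whenever $P>0$ and $h<0$ for all $z\ge0$. Phantom crossing is allowed.

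**Theorem 1.** *Let the data be regular.*

*(i) For each $\alpha_0^2>0$ there is exactly one bounded history with present coupling $\alpha_0^2$.*

*(ii) Let $u_1,u_2$ be bounded histories with $0\le\alpha_{1,0}^2\le\alpha_{2,0}^2$. Then $u_1-u_2$ is nonnegative and nondecreasing in $n$, and it tends to zero as $n\to-\infty$. With both $F_i$ normalized to one today,*

$$
\sup_{z\ge0}\Big|\ln\frac{F_1}{F_2}\Big|=\ln\frac{1+\alpha_{2,0}^2}{1+\alpha_{1,0}^2}. \tag{2.10}
$$

*(iii) Bounded histories for two sets of regular data with the same $h$ and $\Omega$ satisfy*

$$
\sup_{z\ge0}\Big|\ln\frac{\Sigma_1}{\Sigma_2}\Big|\le\max\Big\{\Big|\ln\frac{\Sigma_{1,0}}{\Sigma_{2,0}}\Big|,\ \sup_{z\ge0}\Big|\ln\frac{\mu_1}{\mu_2}\Big|\Big\}. \tag{2.11}
$$

The proof rests on the following lemma, which also covers errors in $\bar H$ and data on a finite range.

**Lemma.** *Let $u_1,u_2$ be histories on $I=[n_*,0]$ for data $(h_i,\Omega_i,b_i)$, with $\alpha_2^2\le M$. Put*

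$$
k=\max\Big\{1,\frac{(M-1)^2}{M+1}\Big\},\qquad r=1+\frac k2,
$$

*so that $r=3/2$ for $M\le3$. Let the constants $\epsilon$ and $p,q\ge0$ satisfy, on $I$,*

$$
\epsilon\ge b_1-b_2,\qquad \epsilon\ge\frac12\ln\frac{\Omega_2}{\Omega_1}+\frac{(h_2-h_1)(1-u_1')}{3x_2}, \tag{2.12}
$$

$$
p^2+(1-h_2)p\le3rx_2,\qquad q^2-(1-h_2)q\le3rx_2 . \tag{2.13}
$$

*Then $w=[\max(u_1-u_2-\epsilon,0)]^r$ obeys*

$$
w(n)\le w(0)\,e^{qn}+w(n_*)\,e^{-p(n-n_*)}. \tag{2.14}
$$

*Proof.* Put $v=u_1-u_2-\epsilon$ and $Lv=v''-(1-h_2)v'$. At almost every point we can write $K_i=\sigma_i^2$ and $u_i'=\alpha_i\sigma_i$, with $\alpha_i\ge0$ and $\sigma_i$ real. Subtracting the two copies of (2.7) gives

$$
Lv=(1-\alpha_1^2)\sigma_1^2-(1-\alpha_2^2)\sigma_2^2+\tfrac32(x_1-x_2)+(h_1-h_2)(1-u_1'). \tag{2.15}
$$

We have $x_1-x_2\ge x_2\ln(x_1/x_2)=x_2[2v+2\epsilon+\ln(\Omega_1/\Omega_2)]$. By (2.12), the last two terms of (2.15) therefore add up to at least $3x_2v$.

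Now consider points where $v>0$. Eqs. (2.6) and (2.12) give $1+\alpha_2^2\ge(1+\alpha_1^2)e^{2v}$, so

$$
\alpha_2^2-\alpha_1^2\ge2v(1+\alpha_1^2)>0 .
$$

With $v'=\alpha_1\sigma_1-\alpha_2\sigma_2$, expanding the squares verifies the identity

$$
(1-\alpha_1^2)\sigma_1^2-(1-\alpha_2^2)\sigma_2^2=\frac{\big[\alpha_2(1-\alpha_1^2)\sigma_1-\alpha_1(1-\alpha_2^2)\sigma_2\big]^2-(1-\alpha_1^2)(1-\alpha_2^2)\,v'^2}{\alpha_2^2-\alpha_1^2}. \tag{2.16}
$$

The ratio $(1-\alpha_1^2)(1-\alpha_2^2)/(1+\alpha_1^2)$ is at most $1$ if $\alpha_1^2\le1$. It is at most $(M-1)^2/(M+1)$ if $1<\alpha_1^2<\alpha_2^2\le M$. Hence (2.16) is at least $-kv'^2/2v$, and

$$
Lw=rv^{r-1}\Big(Lv+\frac{k\,v'^2}{2v}\Big)\ge3rx_2\,w\qquad\text{where }v>0 . \tag{2.17}
$$

Let $W$ be the right side of (2.14). By (2.13), $LW\le3rx_2W$, and $W\ge w$ at both ends of $I$. Suppose that $w>W$ on some maximal open interval. There $v>0$, so $L(w-W)>0$. Since

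$$
L=\frac{\bar a}{\bar H_2}\frac d{dn}\,\frac{\bar H_2}{\bar a}\frac d{dn},
$$

the continuous function $(\bar H_2/\bar a)(w-W)'$ increases strictly on this interval. But it is nonnegative at the left end and nonpositive at the right end, a contradiction. ∎

*Proof of Theorem 1.* Let $u_1$ and $u_2$ be histories that are bounded functions on $(-\infty,0]$, and let the data of $u_2$ be regular. Then $\alpha_2$ is bounded and $\inf x_2>0$, so (2.13) holds for $q=0$ and some $p>0$. Letting $n_*\to-\infty$ removes the last term of (2.14). Thus, for every $\epsilon$ that satisfies (2.12),

$$
u_1-u_2\le\max\{u_1(0)-u_2(0),\ \epsilon\}\qquad\text{for all }n\le0 . \tag{2.18}
$$

This is the general stability estimate. Taking $\epsilon=\sup|b_1-b_2|$, and exchanging the two histories, proves (iii).

For identical data we take $\epsilon=0$. Exchanging the labels in (2.18) gives $v=u_1-u_2\ge0$. The same estimate with any earlier time in place of $n=0$ shows that $v$ is nondecreasing. Since $h<0$, the value $q=1$ satisfies (2.13), so $v^r\le v(0)^re^n\to0$. Finally $\ln(F_1/F_2)=2[v(0)-v]$, which gives (2.10). This proves (ii) and the uniqueness in (i). Existence is proved in the Appendix. ∎

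The half-line is the dust idealization also used in [4, 14]. If common data are known only up to $z_*$, then (2.14) bounds the effect of the unknown earlier evolution. For $M\le3$, its contribution to $|u_1-u_2|$ is suppressed by $[(1+z)/(1+z_*)]^{2p/3}$.

Two explicit bounds on a bounded history $u$ follow from (2.18). First, let $u_c$ be the least of $u(0)$, $\inf b$ and $\inf\frac12\ln(-2h/3\Omega)$. The constant $u_1=u_c$ is a history for the data $b_1\equiv u_c$, and $\epsilon=0$ is allowed. Hence $u\ge u_c$, that is,

$$
\min\Big\{\frac{\mu_0}{1+\alpha_0^2},\ \inf_z\mu,\ \inf_z\Big[1+(1+\bar\omega)\frac{1-\Omega}{\Omega}\Big]\Big\}\le\Sigma(z)\le\mu(z). \tag{2.19}
$$

The upper bound is the familiar attractiveness of the scalar force [9]. The lower bound limits the past coupling $\alpha^2=\mu/\Sigma-1$ in terms of $\bar\omega$, $\gamma$ and $\alpha_0$.

Second, suppose that $K[b]>0$ and that $b'^2/K[b]$ is bounded. Then $u_1=b$ is an exact history for the data $b_1=b+\frac12\ln(1+b'^2/K[b])$. Eq. (2.18) gives

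$$
0\le\frac{\mu}{\Sigma}-1\le\max\Big\{\alpha_0^2,\ \sup_z\frac{b'^2}{K[b]}\Big\}. \tag{2.20}
$$

This is an error bound for the weak-coupling formula that can be evaluated from the data and $\alpha_0$.

## 3 Conformal transformation

The EF metric is $g_{\mu\nu}=F\bar g_{\mu\nu}$. The canonical EF field and its potential obey $\varphi'^2=K$ and $2V=U/F^2$ [3]. We use the EF Hubble parameter $H_{\rm E}=\bar H/\sqrt F$ of [13, 14] and the EF EOS of Table 1 of [14]. With (2.2) and (2.3), they become

$$
\frac{H_{\rm E}/H_{\rm E0}}{\bar H/\bar H_0}=e^{u-u_0}=\sqrt{\frac{\Sigma}{\Sigma_0}}, \tag{3.1}
$$

$$
1+\omega_{\rm E}\equiv\frac{Z\phi'^2/F+F''/F+\frac12(F'/F)^2}{Z\phi'^2/2F-3F'/F+U/F\bar H^2}=\frac{-2(h+u')(1-u')-3x}{3(1-x)} . \tag{3.2}
$$

By Theorem 1, both are uniquely determined by $(\bar\omega,\gamma,\alpha_0^2)$.

Their dependence on $\alpha_0$ is weak. By (2.10), the logarithm of (3.1) varies by less than $6.3\times10^{-6}$ among all bounded histories with given data that satisfy the Cassini bound. For two such histories with $|u_i''|\le C$, Taylor's theorem gives $0\le v(n-t)\le v-v't+Ct^2$ for all $t\ge0$. Therefore

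$$
v'^2\le4Cv\le2C\alpha_{2,0}^2 .
$$

For fixed $C$, their values of $\omega_{\rm E}$ differ by $O(\alpha_{2,0})$ wherever $x$ stays away from one.

On sub-Hubble scales the lensing potential is sourced with strength $G_*/F$ [9, 16], so $\Phi+\Psi\propto\Sigma\,\delta_{\rm m}/\bar a$. The ratio (3.1) is thus a lensing observable, with the same value whichever frame is used to compute it. Theorem 1 says that expansion and growth predict $\Sigma(z)$ to a relative accuracy of $1.25\times10^{-5}$.

We now turn to exact $\Lambda$CDM data, $h=-\frac32\Omega$ and $b\equiv0$, with $0<\Omega_{\rm m0}<1$. Barker's theory, $F\propto1/\cos^2\varphi$, is known to have constant $G_{\rm eff}$ [17, 3]. The next theorem determines which of its evolutions have these data and how far they depart from general relativity (GR).

**Theorem 2.** *A history with $\Lambda$CDM data is either GR, $u\equiv0$, or has Barker's coupling with $\alpha\neq0$ at all times.*

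*(i) For each $\alpha_0^2>0$, the bounded history on $(-\infty,0]$ comes from a smooth Lagrangian, and*

$$
\alpha^2\le\alpha_0^2,\qquad 0<-u'\le1.24\,\alpha^2 . \tag{3.3}
$$

*If also $\alpha_0^2\le0.03$, then*

$$
0<\omega_{\rm E}-\bar\omega\le\frac{3.1\,\alpha_0^2}{1-\Omega}. \tag{3.4}
$$

*(ii) Suppose only that the data are $\Lambda$CDM for $0\le z\le z_*$, that $\alpha_0^2\le1.25\times10^{-5}$, and that $U_0\ge0$. Then on this range*

$$
0\le1-\Sigma\le(4.4\,\alpha_0^2)^{2/3}(1+z)^{0.81}\le1.5\times10^{-3}(1+z)^{0.81}. \tag{3.5}
$$

*Proof.* Write $e^u=\cos\theta$ with $0\le\theta<\pi/2$, so that $\alpha=\tan\theta$. Put $y=\int_0^\theta\sin^2t\,dt$. Comparing derivatives in $\theta$ shows that

$$
\sin^3\theta\le3y\le\sin^2\theta\tan\theta .
$$

The derivative $y'=-\sin\theta\cos\theta\,u'$ is continuous and vanishes where $y$ does. Where $\theta>0$, (2.8) reads $K=\theta'^2$. Inserting this in (2.7) gives

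$$
y''-\big(1+\tfrac32\Omega\big)y'=\tfrac32\Omega\sin^3\theta\cos\theta\equiv Q(n)\,y,\qquad 0<Q\le\tfrac92\Omega . \tag{3.6}
$$

A nonzero solution of a linear equation with bounded coefficients cannot reach $y=y'=0$. So either $y\equiv0$ or $y>0$ throughout. In the second case we may take $\varphi=\theta$, which gives $F\propto1/\cos^2\varphi$.

(i) Theorem 1(ii) with $u_1\equiv0$ shows that $\theta$ is nondecreasing. Hence $\alpha\le\alpha_0$ and $\nu=y'/y\ge0$. By (3.6),

$$
\nu'=Q+\big(1+\tfrac32\Omega\big)\nu-\nu^2\le\tfrac92+\tfrac52\nu-\nu^2 .
$$

If $\nu$ vanished at some time, it would be negative just before, since $Q>0$. If it exceeded the root $\nu_+=(5+\sqrt{97})/4$, it would diverge at a finite earlier time. Thus $0<\nu\le\nu_+$, and

$$
0<-u'=\frac{\nu y}{\sin\theta\cos\theta}\le\frac{\nu_+}3\tan^2\theta .
$$

This proves (3.3). Since $u'\ne0$, (2.9) gives a smooth Lagrangian.

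With $s=-u'$, the numerator of the last expression in (3.2) is $3\Omega\sin^2\theta+(2+3\Omega)s+2s^2$. It is positive, and it is at most $9.3\alpha^2$ when $\alpha^2\le0.03$. The denominator is at least $3(1-\Omega)$. This proves (3.4).

(ii) We may assume $y>0$. Let $p=(\sqrt{97}-5)/4$, which solves $p^2+\frac52p=\frac92$, and put

$$
D=\max\{y_0,|y_0'|/p\}\,e^{-pn}-y .
$$

For $\Omega\le1$ we have $p^2+(1+\frac32\Omega)p\ge\frac92\Omega$, so $LD\ge QD$. In the past-directed variable $\lambda=\int_n^0(\bar a/\bar H)\,dn$, this reads $D_{,\lambda\lambda}\ge(\bar H/\bar a)^2QD$. Both $D$ and $D_{,\lambda}$ are nonnegative at $\lambda=0$. Integrating twice and applying Gronwall's inequality to the negative part of $D$ gives $D\ge0$.

By (2.9), $U_0\ge0$ implies $\sqrt{K_0}\le\sqrt3\,(1+\alpha_0\sqrt{K_0})$, so $\sqrt{K_0}<1.75$. Also $3y_0\le\alpha_0^3$ and $|y_0'|\le\alpha_0^2\sqrt{K_0}$. Therefore

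$$
\sin^3\theta\le3y\le4.4\,\alpha_0^2(1+z)^p .
$$

Since $1-\Sigma=\sin^2\theta$ and $2p/3<0.81$, (3.5) follows. ∎

Table 1 evaluates part (i). Its last row uses $(\Phi+\Psi)'/(\Phi+\Psi)=f-1+2u'$.

| Quantity | Upper bound |
|---|---|
| Relative difference of the normalized Hubble parameters, all $z$ | $6.3\times10^{-6}$ |
| $\omega_{\rm E}-\bar\omega$ today | $6\times10^{-5}$ |
| $\omega_{\rm E}-\bar\omega$ for $z\le2$ | $6\times10^{-4}$ |
| Change in the logarithmic decay rate of $\Phi+\Psi$, all $z$ | $3.1\times10^{-5}$ |

*Table 1: Bounds for exact $\Lambda$CDM expansion and growth, with $\Omega_{\rm m0}=0.32$ and $\alpha_0^2\le1.25\times10^{-5}$.*

So if expansion and growth are exactly those of $\Lambda$CDM, the sub-Hubble ISW effect gives no practical way to separate STG from GR, contrary to the conclusion of [14]. The result for lensing survives small changes in the growth. On a $\Lambda$CDM background, (2.19) gives $|\ln\Sigma|\le\sup|\ln\mu|+\alpha_0^2$.

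Finally, we examine the models of [14] with $\bar\omega=-1$, taking their GIPs $\gamma=0.43,\ 0.56,\ 0.562,\ 0.69$ as constants. A constant GIP is not exactly the $\Lambda$CDM growth. Eq. (2.4) gives

$$
\mu=\tfrac23\Omega^{\gamma-1}\Big[\Omega^\gamma+2-3\gamma+\big(3\gamma-\tfrac32\big)\Omega\Big]=1+\frac{6-11\gamma}{3}(1-\Omega)+O\big((1-\Omega)^2\big). \tag{3.7}
$$

For $\gamma\ne6/11$, $b$ is a power series in $\bar a^3$ that starts at first order. Then (2.7) gives $K[b]=-\frac32b+O(\bar a^6)$. At high redshift the weak-coupling formula fails in one of two ways:

- For $\gamma<6/11$ it gives $K<0$, a ghost.
- For $\gamma>6/11$ it gives a theory with $\alpha^2=b'^2/K[b]\simeq-3\ln\mu$. The neglected term is three times the retained one. The actual growth function of that theory has logarithm $\simeq-2\ln\mu$, so it departs from GR with the wrong sign.

The ghost can be an artifact of the approximation. For $0\le\gamma\le1/2$,

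$$
\frac{d\mu}{d\Omega}=\tfrac23\Omega^{\gamma-2}\Big[(2\gamma-1)\big(\Omega^\gamma+\tfrac32\gamma\Omega\big)-(1-\gamma)(2-3\gamma)\Big]<0,
$$

so $b>0$ and $b'>0$. We show that the bounded history with $\alpha_0^2>0$ and $\alpha_0^2\ne\mu_0-1$ has $u'\ne0$ everywhere.

A zero of $\alpha$ would require $b'=u'=0$, so (2.8) is regular throughout. At a zero of $u'$ it gives $u''=\frac32\Omega(e^{2u}-1)$. If $u=0$ there, then $u\equiv0$, which our choice of $\alpha_0$ excludes. Every zero of $u'$ is therefore a strict local minimum of $|u|$. If one existed, $|u|$ would grow monotonically toward the past, and $u$ would tend to a limit $u_\infty\neq0$. This limit is negative because $u\le b\to0$. Since $u''$ is bounded (see the Appendix), $u'\to0$. Then (2.8) gives $u''\to\frac32(e^{2u_\infty}-1)\neq0$, a contradiction.

Thus the data with $\gamma=0.43$ are realized at all redshifts by a smooth ghost-free Lagrangian, although the weak-coupling formula assigns them a ghost.

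## Conclusions

Expansion, growth and one solar-system number determine the evolution of a scalar-tensor theory in both conformal frames, without any assumption of weak coupling. The solution exists for all regular data, it is unique among histories with bounded coupling, and it does not amplify errors in $\mu$. The remaining freedom in the conformal factor is given exactly by (2.10). A measured $\Sigma(z)$ that disagreed with this solution would exclude all light, unscreened theories (2.1) with bounded coupling.

These results use the sub-Hubble growth equation. The accuracy of order $10^{-5}$ requires data through the matter era, and for a finite range it is replaced by (2.14) or (3.5). Existence of a history does not by itself give a viable model. One must still check the matching at zeros of $u'$, the sign of $U$, the scalar mass, and the limits on $\dot G_{\rm eff}$. By uniqueness, only one candidate has to be checked for each $\alpha_0$.

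## A Appendix

We prove the existence statement of Theorem 1(i), and show that $u'$ and $u''$ are bounded. We use Nagumo's theorem [18] in the following form.

*Let $u_-\le u_+$ be $C^2$ functions on a compact interval. Let $G(n,u,u')$ be continuous, with $|G|\le C(1+u'^2)$, for $u_-\le u\le u_+$. Suppose that $u_-''\ge G(n,u_-,u_-')$ and $u_+''\le G(n,u_+,u_+')$. Then for any boundary values between $u_-$ and $u_+$, the equation $u''=G$ has a $C^2$ solution with $u_-\le u\le u_+$.*

Put $u_0=b(0)-\frac12\ln(1+\alpha_0^2)$. For $0<\eta\le1/4$, consider the regularized equation

$$
K[u]=\frac{u'^2+\eta^2}{e^{2(b-u)}-1}\qquad\text{on }[-1/\eta,0]. \tag{A.1}
$$

All constants below are independent of $\eta$.

**Barriers.** Let $u_+=b-c(b'^2+\eta^2)$. Regularity of the data gives a constant $C_0\ge1$ with $K[u_+]\le C_0$ for all $0<c\le1$. Fix $c>0$ so small that

$$
2c(1+\sup b'^2)\le\min\{1,\ln(1+\alpha_0^2)\},\qquad 4c\sup|b''|\le1,\qquad 16cC_0\le1 .
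$$

Then $u_+(0)\ge u_0$, and

$$
|u_+'|=|b'(1-2cb'')|\ge\tfrac12|b'|,\qquad e^{2(b-u_+)}-1\le4c(b'^2+\eta^2).
$$

At $u_+$, the right side of (A.1) is therefore at least $1/(16c)\ge K[u_+]$.

For $u_-$ take a constant below $u_0$ and below every $u_+$. If it is sufficiently negative, $K[u_-]\ge\frac12\inf|h|$, while the right side of (A.1) is smaller than this. Between the barriers, the denominator of (A.1) is at least $2c\eta^2$. Nagumo's theorem now gives a solution with $u(-1/\eta)=u_-$ and $u(0)=u_0$. It is uniformly bounded, and

$$
d\equiv b-u\ge c(b'^2+\eta^2). \tag{A.2}
$$

**First derivative.** Put $A=e^u$. From $K\ge0$ we get

$$
\big[(\bar H/\bar a)A'\big]'\ge-C\bar H/\bar a . \tag{A.3}
$$

The factor $\bar H/\bar a$ changes by a bounded ratio on unit intervals. By the mean value theorem, $|A'|\le C$ at some point of $[n-1,n]$. Integrating (A.3) from that point gives $u'(n)\ge-C$ for $n\ge1-1/\eta$.

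It follows that $d'\le C$. So there is a fixed $\tau\in(0,1]$ with $d\ge d(0)/2$ on $[-\tau,0]$. For $n\le-\tau$, the mean value argument on $[n,n+\tau]$ gives $u'(n)\le C$.

On $[-\tau,0]$, (A.1) gives $|u''|\le C(1+u'^2)$, and hence $|[\ln(1+u'^2)]'|\le C|u'|$. The integral of $|u'|$ over this interval is bounded, because $u$ is bounded and $u'\ge-C$. Thus $|u'|\le C$ on all of $[1-1/\eta,0]$.

**Second derivative.** Now $K\ge0$ gives $d''\le C_1$, where we also choose $C_1\ge\sup|d'|/\tau$. For $2-1/\eta\le n\le-\tau$ and $|t|\le\tau$,

$$
0\le d(n+t)\le d+d't+\tfrac12C_1t^2 .
$$

The choice $t=-d'/C_1$ gives $d'^2\le2C_1d$. With (A.2),

$$
0\le K\le\frac{2b'^2+2d'^2+\eta^2}{2d}\le\frac1c+2C_1 .
$$

On $[-\tau,0]$, $K$ is bounded because $d\ge d(0)/2$. Hence $|u''|\le C$ on $[2-1/\eta,0]$.

**Limit.** By the Arzelà-Ascoli theorem and a diagonal argument, there is a sequence $\eta\to0$ along which the solutions converge in $C^1$ on compact subsets of $(-\infty,0]$. Their second derivatives converge weak-$*$ in $L^\infty$ on such sets. Since $K[u]$ is linear in $u''$, it also converges weak-$*$, and its limit is nonnegative. We can therefore pass to the limit in

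$$
\big(e^{2(b-u)}-1\big)K[u]=u'^2+\eta^2 .
$$

The limit satisfies (2.8) and $u(0)=u_0$, and $u,u',u''$ are bounded. ∎
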